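# Finding Least-Area Discs in the Integer Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *area* of a closed walk in $\mathbb Z^d$ is the least number of unit squares in a disc that spans it. Equivalently, it is the area of a word in the standard presentation of the free abelian group. For $d=2$ it is known to be computable in polynomial time. We show that for $d=3$ it can be computed in time $n^{O(\log n)}$, where $n$ is the length of the walk, and that the problem is NP-complete for every $d\ge 4$. So NP-hardness begins exactly in dimension four, unless all of NP can be solved in quasi-polynomial time.

## 1 Introduction

Plateau's problem asks for a disc of least area bounded by a given closed curve. We study its lattice version, which is also a basic question in combinatorial group theory.

A word $w$ in the letters $x_1^{\pm1},\dots,x_d^{\pm1}$ describes a walk from the origin of $\mathbb Z^d$, and we call $w$ *closed* if this walk is closed. In the free group $F$ on $x_1,\dots,x_d$, a closed word is a product of conjugates of the commutators $[x_i,x_j]^{\pm1}$. The least possible number of factors is $\mathrm{Area}(w)$. It is also the least number of unit squares in a singular disc spanning the walk. Its maximum over closed words of length at most $n$ is the Dehn function of $\mathbb Z^d$. We ask how hard it is to evaluate for a given word:

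LATTICE AREA in dimension $d$
INSTANCE: A closed word $w$ of length $n$ in $x_1^{\pm1},\dots,x_d^{\pm1}$, and an integer $a$.
QUESTION: Is $\mathrm{Area}(w)\le a$?

Ivanov [5] calls this the *bounded word problem*, and calls the version with equality the *precise word problem*. He solved both in polynomial time for $d=2$. Related dynamic programs were given by Nie [7] and Riley [8].

If surfaces of any genus are admitted, the three-dimensional problem becomes a minimum cost flow problem [10], but this does not give the least area of a disc. Hardness is known when the ambient space is built for the purpose. Examples are certain finitely presented groups [9], and spanning surfaces in a 3-manifold that is part of the input [1]. For $\mathbb Z^d$ with $d\ge3$, we know of no earlier subexponential algorithm and no earlier hardness result. We prove the following.

**Theorem 1** *The area of a closed word of length $n$ in $\mathbb Z^3$ can be computed in time $n^{O(\log n)}$.*

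**Theorem 2** *LATTICE AREA is NP-complete in every dimension $d\ge4$.*

Whether dimension three admits a polynomial time algorithm remains open (see Section 5).

*Algorithmic techniques* A dynamic program that cuts a disc into pieces has to list the possible cuts, and there are exponentially many lattice paths. One remedy is to cut only along paths with few bends. Bonsma and Breuer [3] do this for fullerene patches, where one bend suffices.

We show that in some least-area disc in $\mathbb Z^3$, every vertex is joined to the boundary by a path with $O(\log n)$ bends. Informally, a flat piece of the disc that avoids the boundary can be moved perpendicularly to itself at no cost. So in an extremal disc every flat piece reaches the boundary, and the creases between the pieces form a forest. A crease can only turn where this forest branches, and a path that always takes the smallest branch turns at most $\log_2 n$ times.

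For Theorem 2 we use the standard description of discs by corridors, which expresses area as a number of crossings between chords. With four generators, this number can simulate a quadratic function of Boolean variables on a grid. Minimizing such a function is a planar spin glass problem in an external field, whose hardness goes back to Barahona [2].

Section 2 contains the definitions, Section 3 the algorithm and Section 4 the reduction. The proofs of starred statements are in the appendix.

## 2 Preliminaries

The *colour* of the letters $x_i$ and $x_i^{-1}$, and of the lattice edges parallel to the $i$-th axis, is $i$. A *lasso* around a unit square $s$ is a word $uru^{-1}$, where $u$ leads from the origin to a corner of $s$ and $r$ runs once around $s$. In $F$, the lassos are exactly the conjugates of the commutators $[x_i,x_j]^{\pm1}$ with $i\ne j$.

Consider a finite connected plane graph with a map to $\mathbb Z^d$ that sends edges to unit edges. Every walk in the graph then spells a word, its *label*. The graph is a *diagram* for $w$ if

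- the walk around the outer face, started at a base vertex that is mapped to the origin, has label $w$, and
- the walk around each inner face is mapped once around a unit square.

The inner faces of a diagram are called *squares*. Vertices and edges incident with the outer face are *boundary* vertices and edges, and all others are *interior*. An interior edge lies on two distinct squares.

We use van Kampen's lemma [6, Section V.1] in the following form.

**Proposition 3**
(a) *For a connected plane graph mapped to $\mathbb Z^d$ as above, the label of the outer face equals in $F$ a product with one factor $uru^{-1}$ for each inner face. Here $r$ is the label of a walk around that face, and $u$ is the label of a walk from the base vertex to its start.*
(b) *If $w$ equals in $F$ a product of lassos around $s_1,\dots,s_m$, then $w$ has a diagram in which the images of the squares form a submultiset of $s_1,\dots,s_m$.*

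The assertion about images in (b) is part of the usual construction: folding the lassos together may discard squares, but does not move the others. In particular, $\mathrm{Area}(w)$ is the least number of squares in a diagram for $w$. A diagram that attains it is *minimal*.

A *cancelling pair* consists of two squares that share an edge and have the same image. Suppose that a diagram contains several disjoint cancelling pairs. Deleting one common edge from each pair merges that pair into a face whose label is trivial in $F$. By Proposition 3, there is then a diagram for $w$ that uses only a submultiset of the remaining squares. In particular, a minimal diagram has no cancelling pair.

Place the letters of $w$ around a circle. A *pairing* is a perfect matching of the positions by *chords*, each of which joins a letter to an inverse letter. Two chords *cross* if their ends alternate. The *cost* of a pairing is the number of crossing pairs of chords of different colours. The *level* of a letter of $w$ consists of its colour $i$ and the unit interval that the $i$-th coordinate traverses in this step.

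**Proposition 4** (\*) *The area of a closed word is the minimum cost of a pairing. The minimum is attained by a pairing in which every chord joins two letters of the same level.*

So LATTICE AREA is in NP, and $\mathrm{Area}(w)\le n^2/8$. A minimal diagram has $2\,\mathrm{Area}(w)+n/2\le n^2$ edges.

## 3 The Algorithm

In this section $d=3$ and $n\ge2$. A *crease* of a diagram is an interior edge whose two squares have non-parallel images. A *facet* is a maximal set of squares that is connected across interior edges other than creases. All squares of a facet are mapped to one plane.

**Lemma 5** *Every closed word in $\mathbb Z^3$ has a minimal diagram in which every facet contains a boundary edge.*

**Proof:** For a diagram $D$, let $c(D)\in\mathbb R^3$ be the sum of the centres of the images of its squares. Among the finitely many minimal diagrams, choose $D$ such that $c(D)$ is lexicographically largest. Let $A$ be its number of squares.

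Suppose that a facet $\Phi$ has no boundary edge. Let $\nu$ be a unit normal of its plane, which we regard as pointing up. The *rim* of $\Phi$ consists of the edges that lie on exactly one square of $\Phi$. Every rim edge $e$ is a crease, so its other square is mapped directly above or directly below $e$. Let $E_+$ and $E_-$ be the sets of rim edges of these two kinds, and let $m_e$ be the midpoint of the image of $e$.

Replace each square of $\Phi$ by the other five faces of the unit cube above it. This gives a diagram for $w$ with the following cancelling pairs:

- at each edge between two squares of $\Phi$, the two new side faces;
- at each edge of $E_+$, the new side face and the old square above that edge.

These pairs are disjoint, because a vertical unit square has at most one edge in the plane of $\Phi$. We remove them. Compared with $D$, the remaining multiset has the squares of $\Phi$ moved by $\nu$, lacks the squares above $E_+$, and has a new square above each edge of $E_-$. Its size is $A+|E_-|-|E_+|$, and some diagram $D_+$ for $w$ uses a submultiset of it.

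Using the cubes below $\Phi$ instead gives a multiset of size $A+|E_+|-|E_-|$ and a diagram $D_-$. Since $D$ is minimal, $|E_+|=|E_-|$. Moreover, $D_+$ and $D_-$ use their entire multisets, and are minimal. The contributions $\pm\nu/2$ to the centres of the vertical squares cancel, so

$$c(D_\pm)=c(D)\pm v,\qquad\text{where}\quad v=|\Phi|\,\nu+\sum_{e\in E_-}m_e-\sum_{e\in E_+}m_e .$$

All $m_e$ lie in the plane of $\Phi$, so $v\cdot\nu=|\Phi|>0$. Hence one of $c(D_+)$ and $c(D_-)$ is lexicographically larger than $c(D)$, a contradiction. □

A *run* of a path is a maximal subpath whose edges have the same colour. The label of a run equals in $F$ a power of one generator. Put $r=\lfloor\log_2 n\rfloor+2$.

**Lemma 6** *Let $D$ be a diagram as in Lemma 5. One can choose an outgoing edge at each interior vertex such that, starting from any vertex, the chosen edges lead to a boundary vertex along a path with at most $r$ runs.*

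**Proof:** The creases form a forest. Indeed, a cycle of creases would enclose an entire facet, and no edge on or inside this cycle is a boundary edge.

Go around an interior vertex $v$. The creases at $v$ are the places where the plane of the squares changes, so there cannot be exactly one. If there are exactly two, then both lie in the same two planes, and so they have the same colour.

Root each tree of creases at a leaf. All leaves are boundary vertices, so there are at most $n$ of them. At each interior vertex of such a tree, choose the edge to a child with the fewest leaves in its subtree. A path of chosen edges can change colour only at a vertex with at least two children, and there the number of leaves in the subtree is at least halved. So the path reaches a boundary vertex with at most $r-1$ runs.

Now let $v$ be an interior vertex on no crease. Its squares lie in one plane, with colours $i<j$. Consecutive edges at $v$ are perpendicular, and there is no cancelling pair, so all four directions of this plane occur at $v$. Choose an outgoing edge with label $x_i$. If its other end is again an interior vertex on no crease, then that vertex has the same plane, and its chosen edge also has label $x_i$. The $i$-th coordinate increases along these edges. So after one run we reach the boundary or a crease. □

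Let $w_{\le i}$ denote the prefix of $w$ of length $i$. We define $\mathcal G\subseteq F$ as the set of all elements of the form

$$w_{\le i}\;x_{c_1}^{a_1}\cdots x_{c_s}^{a_s}\;(w_{\le j})^{-1},$$

where $0\le i,j\le n$, $s=2r+4$, $c_\ell\in\{1,2,3\}$ and $|a_\ell|\le n^2$. Exponents may be zero, so $1\in\mathcal G$ and $w\in\mathcal G$. Elements of $\mathcal G$ are stored as reduced words.

**Algorithm 1:**

INPUT: A closed word $w$ in $\mathbb Z^3$, of length $n$.
OUTPUT: $\mathrm{Area}(w)$.

1. For every $g\in\mathcal G$, set $T(g):=0$ if $g=1$, set $T(g):=1$ if $g$ equals a lasso, and set $T(g):=\infty$ otherwise.
2. **while** there are $g,h\in\mathcal G$ with $gh\in\mathcal G$ and $T(g)+T(h)<\min\{T(gh),n^2\}$: set $T(gh):=T(g)+T(h)$.
3. **output** $T(w)$.

**Lemma 7** *Algorithm 1 outputs $\mathrm{Area}(w)$.*

**Proof:** Whenever $T(g)$ is finite, $g$ is a product of $T(g)$ lassos. So $T(w)\ge\mathrm{Area}(w)$.

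For the converse, take $D$ as in Lemma 6, with boundary walk $v_0,\dots,v_n=v_0$. Surround $D$ by a new cycle $u_0,\dots,u_n,u_0$, and join each $u_k$ to $v_k$ by a *spoke*, drawn to the corresponding corner of the outer face of $D$. The edge $u_{k-1}u_k$ is labelled by the $k$-th letter of $w$. The spokes and the edge $e_0=u_nu_0$ have the empty label. Every new inner face has at most four edges, and its label is trivial in $F$.

Form a spanning tree $\tau$ of this plane graph from the path $u_0,\dots,u_n$, one spoke at each boundary vertex of $D$, and the edges chosen in Lemma 6. Let $\sigma(v)$ be the label of the path in $\tau$ from $u_0$ to $v$. It consists of a prefix of $w$ followed by at most $r$ runs, each of length at most $n^2$.

For a walk $P$ from $u$ to $v$ with label $\lambda$, put $g(P)=\sigma(u)\,\lambda\,\sigma(v)^{-1}\in F$. Then:

- $g(PP')=g(P)g(P')$;
- $g(e)=1$ for every edge $e$ of $\tau$, and $g(e_0)=w$;
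- $g(P)\in\mathcal G$ if $P$ has at most four edges.

The duals of the edges outside $\tau$ form a spanning tree of the dual graph. Root it at the outer face. For an inner face $f$, let $S(f)$ be the number of squares of $D$ in its subtree, and let $e$ be the edge between $f$ and its parent. We claim that on termination $T(g(e))\le S(f)$, for either orientation of $e$.

We use induction from the leaves. Let $P$ be the rest of the boundary of $f$, directed so that it has the same start and end as $e$. Then
$$g(e)=g(eP^{-1})\,g(P).$$
The first factor is a lasso if $f$ is a square of $D$, and is trivial otherwise. Each of the at most three edges of $P$ either lies in $\tau$ or separates $f$ from a child, and these children are distinct. The elements $g(P')$ for the initial parts $P'$ of $P$ all lie in $\mathcal G$, and $S(f)<n^2$. Since Line 2 no longer applies, the claim follows.

Applying the claim to $e_0$ gives $T(w)\le\mathrm{Area}(w)$. □

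**Proof of Theorem 1:** We have $|\mathcal G|\le(n+1)^2(6n^2+3)^{2r+4}=n^{O(\log n)}$. Lassos are recognized by cyclic reduction. Every entry of $T$ is updated at most $n^2$ times, and an update can be found by scanning all pairs in $\mathcal G$. So Algorithm 1 runs in time $n^{O(\log n)}$, and it is correct by Lemma 7. □

## 4 Hardness in Dimension Four

We write the generators as $x,y,z,t$, and denote inverses by bars. Our words have the form $w=UV^{-1}$. Picture $U$ along the upper side of a rectangle and $V$ along its lower side, both read from left to right, with the chords inside. A chord between the two sides then joins equal letters.

Fix integers $N>k\ge2$, a set $I\subseteq\{1,\dots,N-1\}$, and signs $\varepsilon_1,\dots,\varepsilon_{N-k}$. We use three *cells*:

$$A=x\,z\,(y\bar x)\,(t\bar z)\,x\,z,\qquad B_-=t\,y\,(z\bar t\,)\,(x\bar y)\,t\,y,\qquad B_+=y\,(x\bar y)\,t\,y\,(z\bar t\,)\,t .$$

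The parentheses only mark subwords, which we call *slots*.

The word $U$ consists of $N$ copies of $A$. For each $i\in I$, we exchange the last letter of cell $i$ with the first letter of cell $i+1$.

The word $V$ consists of $N+k$ cells. Cell $i+k$ is $B_{\varepsilon_i}$ for $1\le i\le N-k$. The first $k$ cells are $y(x\bar y)y$, and the last $k$ cells are $t(z\bar t\,)t$.

Every generator has exponent sum $N$ in both $U$ and $V$, so $w$ is closed. Denote the levels of the four colours by $X_i,Y_i,Z_i,T_i$, for $1\le i\le N$. Each level has exactly four letters: a *zigzag* $a,\bar a,a$ on one side, and a *tail* $a$ on the other side. They are located as follows.

| level | zigzag | tail |
|---|---|---|
| $X_i$ | upper cell $i$ | lower cell $i$ |
| $Y_i$ | lower cell $i$ | upper cell $i$ |
| $Z_i$ | upper cell $i$ | lower cell $i+k$ |
| $T_i$ | lower cell $i+k$ | upper cell $i$ |

The letters of a level can be paired in exactly two ways, so we treat the level as a Boolean variable. Its value is $0$ if the tail is joined to the first letter of the zigzag, and $1$ if it is joined to the last. By Proposition 4, $\mathrm{Area}(w)$ is the minimum cost over all values of these variables.

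The letters of a variable $p$ divide the boundary of the rectangle into four *arcs*. Arcs $1$ and $2$ are the first and second gaps of the zigzag. Arc $0$ joins the first letter of the zigzag to the tail around the left side, and arc $3$ joins the last letter to the tail around the right side. For $p=0$ the two chords cut off arcs $0$ and $2$, and for $p=1$ they cut off arcs $1$ and $3$.

Consider any other chord, with ends in arcs $a$ and $b$. Changing $p$ from $0$ to $1$ changes its number of crossings by

$$\delta(a,b)=\begin{cases}+2&\text{if }\{a,b\}=\{1,3\},\\-2&\text{if }\{a,b\}=\{0,2\},\\ 0&\text{otherwise.}\end{cases}\tag{1}$$

**Lemma 8** *The cost equals $C+2(Q+L)$, where $C$ is a constant, $L$ is a linear form with integer coefficients, and*

$$Q=\sum_{i=1}^N\bigl(X_iY_i+Z_iT_i-X_iZ_i\bigr)+\sum_{i\in I}Z_iX_{i+1}+\sum_{i=1}^{N-k}\varepsilon_i\,T_iY_{i+k}.$$

**Proof:** The cost is a sum over pairs of levels of different colours, so it is a multilinear polynomial of degree at most two. By (1), its non-constant coefficients are even.

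Let $p$ and $q$ be variables of different colours. Suppose that the zigzag of $q$ lies in arcs $a_1,a_2,a_3$ of $p$, and its tail in arc $b$. The coefficient of $pq$ is

$$\delta(a_1,a_2)+\delta(a_3,b)-\delta(a_2,a_3)-\delta(a_1,b).$$

This vanishes if $a_1=a_2=a_3$. By symmetry, it can be non-zero only if each of $p,q$ has a letter in a gap of the other's zigzag.

If the two zigzags are on the same side, they must therefore overlap. So they belong to one cell, or they are $Z_i$ and $X_{i+1}$ with $i\in I$. If they are on opposite sides, each must contain the tail of the other. Every tail lies in a slot, and a slot lies only within zigzags of its own cell. This leaves the pairs $X_i,Y_i$ and $Z_i,T_i$. For these cases we read off:

| $(p,q)$ | $a_1,a_2,a_3$ | $b$ | coefficient |
|---|---|---|---|
| $(X_i,Y_i)$ and $(Z_i,T_i)$ | $0,3,3$ | $1$ | $+2$ |
| $(X_i,Z_i)$, and $(T_i,Y_{i+k})$ in $B_-$ | $1,2,3$ | $3$ | $-2$ |
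| $(X_{i+1},Z_i)$ for $i\in I$, and $(T_i,Y_{i+k})$ in $B_+$ | $0,0,1$ | $3$ | $+2$ |

□

By adding levels with only two letters, the linear part can be set freely.

**Lemma 9** (\*) *Let $L'$ be any linear form in the variables, with integer coefficients given in unary. One can construct in polynomial time a closed word $w'$ in $\mathbb Z^4$ and an integer $C'$ such that $\mathrm{Area}(w')=C'+2\min(Q+L')$.*

**Proof of Theorem 2:** Proposition 4 gives membership in NP, and shows that unused generators do not affect the area. So it suffices to prove hardness for $d=4$.

Computing the independence number $\alpha(H)$ of a planar graph $H$ of maximum degree three is NP-hard [4]. We may assume that $H$ has no isolated vertices. Regard its vertices as Boolean variables. Then

$$\min\Bigl(\sum_{uv\in E(H)}uv-\sum_{v\in V(H)}v\Bigr)=-\alpha(H),\tag{2}$$

because if both ends of an edge have value $1$, setting one of them to $0$ does not increase the expression.

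In polynomial time, $H$ can be drawn in a $k\times k$ grid of polynomial size, with its edges as internally disjoint grid paths [11]. After refining the grid and adding small detours, every such path contains a vertical unit segment. Number the $N=k^2$ grid points row by row, and build a graph $\Gamma$ on a subset of the variables:

- For a horizontal segment of the drawing from $i$ to $i+1$, put $i$ into $I$ and take the edge $Z_iX_{i+1}$.
- For a vertical segment from $i$ to $i+k$, take the path $Z_i,T_i,Y_{i+k},X_{i+k}$.
- Whenever both $X_i$ and $Z_i$ have been taken, add the edge $X_iZ_i$.

At most three segments meet at a grid point, so $\Gamma$ is a subdivision of $H$. We identify the vertices of $H$ with the corresponding variables. The monomials of $Q$ with both variables in $\Gamma$ correspond exactly to the edges of $\Gamma$.

Let $u=p_0,p_1,\dots,p_m=v$ be the path of $\Gamma$ that replaces an edge $uv$ of $H$. Put $\ell_0=u$. For $j=1,\dots,m$ in turn, choose $\ell_j\in\{p_j,1-p_j\}$ so that $p_{j-1}p_j$ has the same coefficient in $\ell_{j-1}(1-\ell_j)$ as in $Q$. The path contains an edge $T_iY_{i+k}$, and reversing $\varepsilon_i$ reverses all subsequent choices. So we can fix the signs $\varepsilon_i$ such that $\ell_m=1-v$ on every such path. Define

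$$P_{uv}=\sum_{j=1}^m\ell_{j-1}(1-\ell_j).$$

This counts the steps from $1$ to $0$ in a Boolean sequence that starts at $u$ and ends at $1-v$. Its minimum over $p_1,\dots,p_{m-1}$ is therefore $uv$.

Let $Q_0$ consist of the terms of $Q$ that contain a variable outside $\Gamma$. The polynomial

$$\sum_{uv\in E(H)}P_{uv}-\sum_{v\in V(H)}v\;+\;Q_0+3\sum_{p\notin\Gamma}p\tag{3}$$

has quadratic part $Q$. So it equals $Q+L'+c$ for a computable integer $c$ and a linear form $L'$ with bounded integer coefficients.

Every variable occurs in at most three terms of $Q$. Hence setting the variables outside $\Gamma$ to $0$ does not increase (3). By (2), the minimum of (3) is $-\alpha(H)$. Lemma 9 now gives a word with

$$\mathrm{Area}(w')=C'-2c-2\alpha(H),$$

which completes the reduction. □

## 5 Discussion

The dimension enters the algorithm through Lemma 5. In $\mathbb Z^3$, each square adjacent to a facet lies either above or below it, so the two ways of moving the facet change the area by opposite amounts. In $\mathbb Z^4$, an adjacent square may extend in the other normal direction, and then both moves can increase the area.

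For $d=2$ there are no creases. Then Lemma 6 holds with $r=1$, and Algorithm 1 becomes another polynomial time algorithm for the planar case. For $d=3$, Theorem 1 excludes NP-hardness unless every problem in NP has a quasi-polynomial time algorithm. We do not know whether the logarithm in the exponent is necessary.

**Question 1** *Can LATTICE AREA be solved in polynomial time in dimension three?*

It would suffice to prove Lemma 6 with a constant $r$, for some minimal diagram of every word.

Our reduction hides the independence number behind a large additive constant, so it does not rule out good approximations.

**Question 2** *Does area in $\mathbb Z^4$ admit a polynomial time approximation scheme?*

## References

1. I. Agol, J. Hass and W. Thurston. The computational complexity of knot genus and spanning area. *Trans. Amer. Math. Soc.* 358, 2006.
2. F. Barahona. On the computational complexity of Ising spin glass models. *J. Phys. A* 15, 1982.
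3. P. Bonsma and F. Breuer. Finding fullerene patches in polynomial time. In *ISAAC 2009*.
4. M. R. Garey and D. S. Johnson. The rectilinear Steiner tree problem is NP-complete. *SIAM J. Appl. Math.* 32, 1977.
5. S. V. Ivanov. The bounded and precise word problems for presentations of groups. *Mem. Amer. Math. Soc.* 264, 2020.
6. R. C. Lyndon and P. E. Schupp. *Combinatorial Group Theory*. Springer, 1977.
7. Z. Nie. On the minimum area of null homotopies of curves traced twice. arXiv:1412.0101, 2014.
8. T. Riley. Computing area in presentations of the trivial group. *Proc. Amer. Math. Soc.* 145, 2017.
9. M. V. Sapir, J.-C. Birget and E. Rips. Isoperimetric and isodiametric functions of groups. *Ann. of Math.* 156, 2002.
10. J. M. Sullivan. *A Crystalline Approximation Theorem for Hypersurfaces*. PhD thesis, Princeton University, 1990.
11. R. Tamassia and I. G. Tollis. Planar grid embedding in linear time. *IEEE Trans. Circuits Syst.* 36, 1989.

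## A Omitted Proofs

**Proof of Proposition 4:** Let $\mu(w)$ be the minimum cost of a pairing.

Inserting adjacent letters $aa^{-1}$ does not increase $\mu$, since they can be paired with each other. Deleting them does not increase $\mu$ either. This is clear if they are paired with each other. Otherwise we join their two partners, and every chord that crosses the new chord crossed one of the two old ones. So $\mu(w)$ depends only on the element of $F$. A product of $m$ lassos has an obvious pairing of cost $m$, and hence $\mu(w)\le\mathrm{Area}(w)$.

Now choose a pairing of minimum cost and, subject to this, with the fewest crossings in total. Suppose that two chords of the same colour cross. Exchanging their negative ends gives two chords that do not cross. A third chord that separates one of the four ends from the others crosses exactly one of the two chords, both before and after the exchange. A third chord that separates two of the ends from the other two crossed both old chords. So the cost does not increase, while the total number of crossings decreases, a contradiction.

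Thus chords of the same colour do not cross. Between the ends of any chord, the letters of its colour are then paired among themselves, and have exponent sum zero. So the two ends have the same level.

Finally, take a chord whose ends are closest together in $w$, with $m$ letters between them. These letters belong to $m$ distinct chords, which all cross the chosen chord and so have other colours. Move one end next to the other by $m$ exchanges of adjacent letters, and cancel the two. Each exchange multiplies the word by a lasso, and the remaining pairing has cost $\mu(w)-m$. Induction on the length gives $\mathrm{Area}(w)\le\mu(w)$. □

**Proof of Lemma 9:** Let $p$ be a variable. The middle letter of its zigzag lies in a slot $(b\bar a)$, where $b$ is the tail of a variable $q$. Here $\{p,q\}$ is $\{X_i,Y_i\}$ or $\{Z_i,T_i\}$, and the tail of $p$ lies within the zigzag of $q$. For $m\ge1$ we define two operations.

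- *Raising.* Replace the slot by $b^{m+1}\bar a$, and insert $b^m$ on the opposite side, after the zigzag of $q$.
- *Lowering.* Replace the slot by $\bar a\,b^{m}$, and insert $b^{m-1}$ on the opposite side, before the zigzag of $q$.

On the upper side, we make these insertions directly after or before the zigzag of $q$. On the lower side, we make them directly after or before its cell, so that they lie in no zigzag.

The word stays closed, and every old level keeps its four letters. The tail of $q$ is the first $b$ of the slot after raising, and the last $b$ after lowering. The new letters form levels with two letters each, whose chords are forced. A forced chord adds only constant and linear terms to the cost.

After raising, each of the $m$ new chords joins arcs $1$ and $3$ of $p$. By (1), the coefficient of $p$ in $L$ increases by $m$.

After lowering, each of the $m-1$ new chords joins arcs $2$ and $0$ of $p$. In addition, the tail of $q$ has been exchanged with $\bar a$. This creates one crossing if $p=0$ and removes one if $p=1$, independently of all other variables. So the coefficient of $p$ in $L$ decreases by $m$. Neither operation changes $Q$.

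By (1), a new chord can affect another variable $p'$ only if it has an end within the zigzag of $p'$. Consider first the end in the slot. It lies within another zigzag only in the cells $A$ and $B_-$, where there are two cases.

- In the first slot, $(p,p')$ is $(X_i,Z_i)$ or $(T_i,Y_{i+k})$. The new chord joins arcs $1$ and $0$ of $p'$.
- In the second slot, $(p,p')$ is $(Z_i,X_i)$ or $(Y_{i+k},T_i)$. The new chord joins arcs $2$ and $3$ of $p'$.

In both cases $\delta=0$. Now consider the other end. If the zigzag of $p$ is on the upper side, this end lies in no zigzag. If the zigzag of $p$ is on the lower side, this end can lie only in upper zigzags.

So we first give every variable with a lower zigzag its coefficient in $L'$. We then recompute the coefficients of the variables with upper zigzags, and correct those. Each variable needs at most one operation, and in both stages the required values of $m$ are polynomially bounded.

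The resulting word $w'$ has cost $C'+2(Q+L')$, where $C'$ is the cost of the pairing with all variables equal to $0$. Proposition 4 gives the stated formula for its area. □
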